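\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\extp}{ext}
\DeclareMathOperator{\intp}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\dbar{\bar\partial}
\def\bz{\bar z}
\def\ed{\mathrm{d}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\pauli{\mathfrak{P}}
\def\dirac{\mathfrak{D}}
\def\K{\mathscr{K}}
\def\LL{\mathscr{L}}
\let\phi=\varphi
\let\epsilon=\varepsilon
\numberwithin{equation}{section}

\title[Zero modes in even dimensions]{Zero modes for the Pauli operator\\ in even dimensions:\\ an Aharonov--Casher formula and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the zero modes of the Pauli operator in $\R^{2d}$, $d\geq2$, for every magnetic field $B$ of type $(1,1)$ that decays at least quadratically, pointwise or in the mean. In particular there are none if $B\in L_d$, or if $|B(x)|\leq 2d|x|^{-2}$ near infinity. Both the exponent and the constant are sharp. We also prove the formula announced by Ogurisu in 1993, and show that the count breaks down at the decay rate $|x|^{-2}\log\log|x|$. The assumption on the type cannot be dropped: in every even dimension from four on there are smooth compactly supported fields with arbitrarily many zero modes.
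\end{abstract}

\maketitle

\section{Introduction and main results}

A zero mode of the Pauli operator $\pauli$ in $\R^n$ is a square integrable state of energy zero for a spin-$\frac12$ particle in a magnetic field. Whether a given field has such states, and how many, depends strongly on the dimension.

In the plane the number of zero modes is determined by the total flux. This is the formula of Aharonov and Casher~\cite{ac}; see~\cite{ev} for fields that are measures.

No such formula is known for $n=3$. The first zero modes were found by Loss and Yau~\cite{ly}. Later work produced multiple zero modes~\cite{amn,es}, compactly supported examples~\cite{el}, and examples in all higher odd dimensions~\cite{dm}. For every $n\geq3$, a zero mode forces the $L_n$ norm of the vector potential and the $L_{n/2}$ norm of the field to be large; see Frank and Loss~\cite{fl1,fl2} and Wang and Zhang~\cite{wz}. The bounds in~\cite{fl2,wz} are attained only when $n$ is odd.

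For $n=2d\geq4$, Shigekawa~\cite{sh} used complex analysis to study fields of type $(1,1)$, that is, fields $B=2i\partial\dbar W$ with a scalar potential $W$. He gave conditions under which slowly decaying fields have infinitely many zero modes. Ogurisu~\cite{og} announced a formula for the number of zero modes when $W$ behaves like a multiple of $\log|x|$. Persson~\cite{pe} found an error in the proof and recovered part of the statement. His main theorem says that a field of type $(1,1)$ has no zero modes if $|B(x)|\leq C(1+|x|)^{-\rho}$ for some $\rho>2$. For logarithmic $W$ he proved that there are no zero modes below Ogurisu's threshold, and that the formula is a lower bound above it. He left open the count for quadratic decay, and the case of fields that are not of type $(1,1)$.

We address both questions. For quadratically decaying fields of type $(1,1)$ we give an exact formula, which requires no asymptotic regularity and contains Persson's theorem. For general fields we show that his theorem is false in every dimension $2d\geq4$. We know of no earlier example, in these dimensions, of a field in $L_d$ with a zero mode.

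As in~\cite{pe}, the difficulty for fields of type $(1,1)$ is to rule out zero modes that are forms of intermediate degree. There this is done by solving a $\dbar$ equation with the Bochner--Martinelli--Koppelman kernel, which needs a Muckenhoupt condition on $e^{-W}$ in the whole space. We modify the kernel so that the mass of a zero mode in a ball is controlled by its mass in a surrounding shell. The constant depends only on the behavior of $W$ in that shell.

\subsection{The Pauli operator}

Throughout, $d\geq2$. A magnetic field is a smooth real closed two-form
\[
B=\sum_{j<k}b_{j,k}(x)\,\ed x^j\wedge\ed x^k
\]
on $\R^{2d}$, and $|B(x)|$ denotes the operator norm of the skew-symmetric matrix $(b_{j,k}(x))$. Choose a smooth real one-form $a=\sum a_j\,\ed x^j$ with $\ed a=B$, and Hermitian $2^d\times2^d$ matrices with $\gamma^j\gamma^k+\gamma^k\gamma^j=2\delta^{jk}$. The Dirac and Pauli operators in $L_2(\R^{2d})\otimes\C^{2^d}$ are
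\[
\dirac=\sum_{j=1}^{2d}\gamma^j\Bigl(-i\frac{\partial}{\partial x^j}-a_j\Bigr),\qquad \pauli=\dirac^2 .
\]
Both are essentially self-adjoint on $C_0^\infty$~\cite{ch}. Hence $\ker\pauli$ consists of the $L_2$ solutions of $\dirac\psi=0$, and these are smooth. Its dimension depends only on $B$.

The field is of \emph{type $(1,1)$} if
\[
b_{2j-1,2k-1}=b_{2j,2k},\qquad b_{2j-1,2k}=-b_{2j,2k-1},\qquad 1\leq j<k\leq d.
\]
For such a field put $b=\sum_{j=1}^d b_{2j-1,2j}$ and
\begin{equation}\label{eq:flux}
\Phi(r)=\frac{1}{|\mathbb{S}^{2d-1}|\,r^{2d-2}}\int_{|x|<r}b\,\ed\lambda,\qquad
w(r)=\int_0^r\Phi(t)\,\frac{\ed t}{t},
\end{equation}
where $\lambda$ is Lebesgue measure. In the plane, $2\pi\Phi(r)$ would be the flux through the disc of radius $r$. Let $N_\pm(B)$ be the number of multi-indices $\mu\in\{0,1,2,\ldots\}^d$ for which
\[
\int_1^\infty r^{2|\mu|+2d-1}e^{\mp2w(r)}\,\ed r<\infty .
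\]
By the Cauchy--Schwarz inequality, at most one of these two numbers is non-zero.

\subsection{The main results}

\begin{thm}\label{thm:main}
Let $B$ be of type $(1,1)$ and assume that
\begin{equation}\label{eq:hyp}
\sup_{R\geq1}\int_{R<|x|<2R}|B|^d\,\ed\lambda<\infty .
\end{equation}
Then
\[
\dim\ker\pauli=N_+(B)+N_-(B)<\infty .
\]
\end{thm}

Condition~\eqref{eq:hyp} holds whenever $|B(x)|\leq C(1+|x|)^{-2}$. The theorem gives the following sharp form of the main result of~\cite{pe}.

\begin{cor}\label{cor:none}
A field of type $(1,1)$ has no zero modes if
\begin{enumerate}
\item[(a)] $B\in L_d(\R^{2d})$, or
\item[(b)] $|B(x)|\leq 2d\,|x|^{-2}$ for all large $|x|$.
\end{enumerate}
Both statements become false if the exponent $d$, respectively the constant $2d$, is replaced by a larger number.
\end{cor}

These results are proved in Section~\ref{sec:main}. In Section~\ref{sec:slow} we prove Ogurisu's formula and locate the decay rate at which counting by flux ceases to be valid. The next theorem, proved in Section~\ref{sec:general}, shows that no decay assumption can replace the assumption on the type.

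\begin{thm}\label{thm:general}
For every $d\geq2$ and every $N$ there is a real one-form $a$ with coefficients in $C_0^\infty(\R^{2d})$ such that $\dim\ker\pauli\geq N$.
\end{thm}

We do not determine the exact dimension of the kernel in these examples.

\subsection{Complex analysis and differential forms}

We recall the representation from~\cite{sh}, also used in~\cite{og,pe}. Put $z^j=x^{2j-1}+ix^{2j}$, $\partial_j=\partial/\partial z^j$ and $\dbar_j=\partial/\partial\bz^j$. Spinors are identified with sums of $(0,q)$-forms, $0\leq q\leq d$. The forms $\ed\bz^J$ are orthonormal, and the pointwise product $\langle\cdot,\cdot\rangle$ is linear in the first argument. For a $(0,1)$-form $\xi$, let $\extp(\xi)$ be exterior multiplication by $\xi$ and let $\intp(\xi)$ be its adjoint. For $(0,1)$-forms $\alpha_1,\alpha_2$ we then have
\begin{equation}\label{eq:int}
\intp(\xi)(\alpha_1\wedge\alpha_2)=\langle\alpha_1,\xi\rangle\alpha_2-\langle\alpha_2,\xi\rangle\alpha_1 .
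\end{equation}
With $e_j=\extp(\ed\bz^j)$ we have $\dbar=\sum e_j\dbar_j$, and its formal adjoint is $\vartheta=-\sum e_j^*\partial_j$. The choice $\gamma^{2j-1}=i(e_j-e_j^*)$, $\gamma^{2j}=-(e_j+e_j^*)$ gives
\begin{equation}\label{eq:dirac}
\tfrac12\dirac=\dbar+\vartheta+\extp(\xi)+\intp(\xi),\qquad
\xi=\tfrac12\sum_{j=1}^d(a_{2j}-ia_{2j-1})\,\ed\bz^j .
\end{equation}
Every $(0,1)$-form $\xi$ comes from exactly one real one-form $a$.

A field of type $(1,1)$ has a \emph{scalar potential}, that is, a smooth real function $W$ with $B=2i\partial\dbar W$; see~\cite{wells}. Then $\Delta W=b$. By Green's formula, $\Phi(r)$ is the mean of $r\,\partial W/\partial r$ over the sphere $|z|=r$, and $w(r)$ is the mean of $W-W(0)$ over that sphere. In the gauge $a=i(\dbar-\partial)W$ we have $\xi=\dbar W$, so
\[
\tfrac12\dirac=\dbar_W+\dbar_W^*,\qquad \dbar_W=e^{-W}\dbar\,e^{W},\qquad \dbar_W^*=e^{W}\vartheta\,e^{-W}.
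\]
Since $\dbar_W^2=0$, we have $\frac14\|\dirac\phi\|^2=\|\dbar_W\phi\|^2+\|\dbar_W^*\phi\|^2$ for $\phi\in C_0^\infty$. Apply this to a zero mode $\psi$ multiplied by a cut-off function at scale $R$, and let $R\to\infty$. We find $\dbar_W\psi=\dbar_W^*\psi=0$. Therefore
\[
\ker\pauli=\bigoplus_{q=0}^d\K^q,
\]
where $\K^q$ is the space of $(0,q)$-forms $\psi\in L_2$ with
\begin{equation}\label{eq:Kq}
\dbar(e^W\psi)=0,\qquad\vartheta(e^{-W}\psi)=0 .
\end{equation}
In the extreme degrees this means
\begin{equation}\label{eq:extreme}
\begin{aligned}
\K^0&=\{e^{-W}f\in L_2: f\text{ entire}\},\\
\K^d&=\{e^{W}\bar f\,\ed\bz^1\wedge\cdots\wedge\ed\bz^d\in L_2: f\text{ entire}\}.
\end{aligned}
\end{equation}

Finally, for a $(0,q)$-form $\beta$ let $\star\beta$ be the $(d,d-q)$-form such that $\alpha\wedge\star\beta=\langle\alpha,\beta\rangle\,\ed\lambda$ for all $(0,q)$-forms $\alpha$. The map $\star$ is a conjugate linear bijection and multiplies lengths by a constant. By Stokes' theorem, $\vartheta\beta=0$ if and only if $\dbar(\star\beta)=0$.

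\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $R>0$ write
\[
A_R=\{z: R/2<|z|<2R\},\qquad m(R)=\|B\|_{L_d(A_R)} .
\]
Condition~\eqref{eq:hyp} says that $m$ is bounded. H\"older's inequality gives
\begin{equation}\label{eq:L1}
\int_{A_R}|B|\,\ed\lambda\leq CR^{2d-2}m(R).
\end{equation}
We begin by choosing a good scalar potential. The method, which is to solve the trace of the equation and then apply a Liouville argument, is classical; compare~\cite{msy}.

\begin{lemma}\label{lem:pot}
Let $B$ be of type $(1,1)$, with $m(R)=O(R^{1/2})$ as $R\to\infty$. Then $B$ has a scalar potential $W$ such that $W(0)=0$ and
\begin{gather}
|\nabla W(x)|\leq C\int\frac{|B(y)|}{|x-y|^{2d-1}}\,\ed\lambda(y),\label{eq:grad}\\
\|\nabla W\|_{L_{2d}(A_R)}\leq C\sum_{j\in\mathbb Z}2^{-|j|}m(2^jR),\qquad R>0,\label{eq:gradnorm}
\end{gather}
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
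Let $\Gamma(x)=-c_d|x|^{2-2d}$ be the fundamental solution of $\Delta$, and set
\[
W(x)=\int\bigl(\Gamma(x-y)-\Gamma(y)\bigr)b(y)\,\ed\lambda(y).
\]
The bracket is $O(|x||y|^{1-2d})$ for $|y|>2|x|$, so the integral converges by~\eqref{eq:L1}. The function $W$ is smooth, $\Delta W=b$, and~\eqref{eq:grad} holds.

Let $x\in A_R$, and cover the domain of integration in~\eqref{eq:grad} by the shells $A_{2^jR}$. By~\eqref{eq:L1}, a shell with $|j|\geq3$ contributes at most
\[
C\max(R,2^jR)^{1-2d}(2^jR)^{2d-2}m(2^jR)\leq C2^{-|j|}R^{-1}m(2^jR).
\]
Here we used $d\geq2$. For $|j|\leq2$ we use that convolution with $|x|^{1-2d}$ is bounded from $L_d(\R^{2d})$ to $L_{2d}(\R^{2d})$, by the Hardy--Littlewood--Sobolev theorem~\cite[Ch.~V]{st}. Together these bounds give~\eqref{eq:gradnorm}.

It remains to show that $B'=B-2i\partial\dbar W$ vanishes. If $W_0$ is any scalar potential of $B$, then $W_0-W$ is harmonic and $B'=2i\partial\dbar(W_0-W)$. So $B'$ has harmonic coefficients. Take a radial function $\phi\in C_0^\infty(\{3/4<|y|<3/2\})$ with integral one. For $R>4|x|$, the mean value property and one integration by parts give
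\begin{align*}
|B'(x)|&=\Bigl|R^{-2d}\int\phi\Bigl(\frac{y-x}{R}\Bigr)B'(y)\,\ed\lambda(y)\Bigr|\\
&\leq CR^{-2}\bigl(m(R)+\|\nabla W\|_{L_{2d}(A_R)}\bigr).
\end{align*}
The right side is $O(R^{-3/2})$ as $R\to\infty$.
\end{proof}

The main step is a criterion in terms of $W$ alone. Put
\[
M(R)=\Bigl(\frac1{|A_R|}\int_{A_R}e^{5dW}\ed\lambda\Bigr)^{\frac1{5d}}
\Bigl(\frac1{|A_R|}\int_{A_R}e^{-5dW}\ed\lambda\Bigr)^{\frac1{5d}} .
\]

\begin{thm}\label{thm:middle}
Let $W$ be smooth and real, and assume that $\sum_{k\geq1}M(2^k)^{-1}=\infty$. Then $\K^q=\{0\}$ for $1\leq q\leq d-1$.
\end{thm}

The proof rests on the following unweighted inequality, in which only the values on a shell appear on the right. It uses the standard fact that a Cauchy--Fantappi\`e kernel which is holomorphic in one of the variables drops out for reasons of degree; see~\cite[Ch.~IV]{ra}. Fix $\chi\in C_0^\infty(\{|z|<2\})$ with $0\leq\chi\leq1$ and $\chi=1$ near $\{|z|\leq1\}$.

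\begin{lemma}\label{lem:shell}
Let $1\leq q\leq d-1$, and let $\alpha$ and $\beta$ be smooth $(0,q)$-forms on $\C^d$ with $\dbar\alpha=0$ and $\vartheta\beta=0$. Then
\[
\Bigl|\int\chi^2\langle\alpha,\beta\rangle\,\ed\lambda\Bigr|\leq
C\int_{A_1}\int_{A_1}\frac{|\alpha(z)|\,|\beta(\zeta)|}{|z-\zeta|^{2d-1}}\,\ed\lambda(z)\,\ed\lambda(\zeta),
\]
where $C$ does not depend on $\alpha$ or $\beta$.
\end{lemma}

\begin{proof}
Choose smooth functions $u,v:\C^d\to[0,1]$ such that $u=1$ for $|z|\leq\frac12$, $u=0$ for $|z|\geq\frac23$, $v=0$ for $|z|\leq\frac56$, and $v=1$ for $|z|\geq1$. Define $s:\C^d\times\C^d\to\C^d$ by
\[
s(z,\zeta)=\bigl(1-u(z)v(\zeta)\bigr)\bz-\bigl(1-u(\zeta)v(z)\bigr)\bar\zeta ,
\]
and put $Q=\sum_j s_j(z^j-\zeta^j)$.

We claim that $\re Q>0$ off the diagonal. If both $u(z)v(\zeta)$ and $u(\zeta)v(z)$ vanish, then $s=\bz-\bar\zeta$ and $Q=|z-\zeta|^2$. This is the case whenever $|z-\zeta|<\frac16$. If $t=u(\zeta)v(z)>0$, then $|\zeta|<|z|$ and $u(z)=0$. Hence $s=(1-t)(\bz-\bar\zeta)+t\bz$ and
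\[
\re Q\geq(1-t)|z-\zeta|^2+t|z|(|z|-|\zeta|)>0 .
\]
The remaining case is symmetric, and the claim follows.

Off the diagonal we can therefore define
\[
\sigma=\sum_{j=1}^d\frac{s_j}{Q}\,\ed(z^j-\zeta^j),\qquad K=(2\pi i)^{-d}\,\sigma\wedge(\dbar\sigma)^{d-1},
\]
where $\dbar$ acts on both variables. The identity $\sum_j(z^j-\zeta^j)s_j/Q=1$ shows that the $d$ one-forms $\dbar(s_j/Q)$ are linearly dependent at each point. Thus $\dbar K=(2\pi i)^{-d}(\dbar\sigma)^d=0$.

Near the diagonal, $K$ equals the Bochner--Martinelli--Koppelman kernel $K_0$, which is the form obtained from $s=\bz-\bar\zeta$. In particular $|K|\leq C|z-\zeta|^{1-2d}$ for $|z|,|\zeta|\leq2$. The Bochner--Martinelli--Koppelman formula~\cite[Ch.~IV]{ra} says that $\dbar K_0$ is, up to sign, the current of integration over the diagonal. Since $K-K_0$ is smooth and $\dbar$-closed everywhere, the same holds for $K$. That is,
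\[
\int_{\{z=\zeta\}}\Theta=\pm\int_{\C^d\times\C^d}K\wedge\dbar\Theta
\]
for every smooth compactly supported $(d,d)$-form $\Theta$ on $\C^d\times\C^d$. Put $\eta=\star\beta$ and $X(z,\zeta)=\chi(z)\chi(\zeta)$, and take $\Theta=X\,\alpha(z)\wedge\eta(\zeta)$. Since $\alpha$ and $\eta$ are $\dbar$-closed,
\begin{equation}\label{eq:kopp}
\int\chi^2\langle\alpha,\beta\rangle\,\ed\lambda=\pm\int_{\C^d\times\C^d}K\wedge\dbar X\wedge\alpha(z)\wedge\eta(\zeta).
\end{equation}

On the support of $\dbar X$ we have $1<\max(|z|,|\zeta|)<2$. In the region $|\zeta|<\frac12$, $|z|>1$ we have $s=\bz$ and $X=\chi(z)$. There $\sigma$ is holomorphic in $\zeta$, and $K\wedge\dbar X$ contains none of the differentials $\ed\bar\zeta^j$. The integrand in~\eqref{eq:kopp} then has degree $d-q<d$ in these differentials. Being a form of top degree, it vanishes. In the region $|z|<\frac12$, $|\zeta|>1$ we have $s=-\bar\zeta$ and $X=\chi(\zeta)$. The integrand has degree $q<d$ in the $\ed\bz^j$, and it vanishes again. So only $A_1\times A_1$ contributes to~\eqref{eq:kopp}, and the bound on $K$ completes the proof.
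\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Let $\psi\in\K^q$. By~\eqref{eq:Kq}, Lemma~\ref{lem:shell} applies to $\alpha=e^W\psi$ and $\beta=e^{-W}\psi$, and $\langle\alpha,\beta\rangle=|\psi|^2$. Define $p$ and $t$ by
\[
\frac1p=\frac12+\frac1{5d},\qquad\frac1t=2-\frac2p=1-\frac2{5d}.
\]
Then $t<2d/(2d-1)$, so $|z|^{1-2d}$ is locally in $L_t$. The inequalities of Young and H\"older give
\[
\int_{|z|<1}|\psi|^2\,\ed\lambda\leq C\|e^W\psi\|_{L_p(A_1)}\|e^{-W}\psi\|_{L_p(A_1)}\leq CM(1)\int_{A_1}|\psi|^2\,\ed\lambda .
\]
The constant does not depend on $W$. We may therefore apply this to $\psi(R\,\cdot)$ and $W(R\,\cdot)$, which gives
\[
\int_{|z|<R}|\psi|^2\,\ed\lambda\leq CM(R)\int_{A_R}|\psi|^2\,\ed\lambda,\qquad R>0 .
\]
Each point lies in at most two of the shells $A_{2^k}$. Hence, for every $k_0\geq1$,
\[
\Bigl(\sum_{k\geq k_0}M(2^k)^{-1}\Bigr)\int_{|z|<2^{k_0}}|\psi|^2\,\ed\lambda\leq2C\|\psi\|^2<\infty .
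\]
The series diverges, so $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W$ from Lemma~\ref{lem:pot}. By~\eqref{eq:flux} and~\eqref{eq:L1},
\begin{equation}\label{eq:fluxbound}
|\Phi(r)|\leq C\sum_{j\leq0}2^{(2d-2)j}m(2^jr).
\end{equation}
So $\Phi$ is bounded. It follows that $|w(r)-w(R)|\leq C$ for $R/4\leq r\leq4R$, and that $N_\pm(B)$ are finite. Since $w$ is the spherical mean of $W$, the mean of $W$ over $A_R$ differs from $w(R)$ by at most a constant.

Trudinger's inequality~\cite{tr} implies that $\int_{A_1}e^{5d|V|}\ed\lambda$ is bounded uniformly over all $V$ with mean zero on $A_1$ and with $\|\nabla V\|_{L_{2d}(A_1)}$ below a given bound. This norm is invariant under dilations, so~\eqref{eq:gradnorm} yields
\begin{equation}\label{eq:exp}
\frac1{|A_R|}\int_{A_R}e^{5d|W-w(R)|}\,\ed\lambda\leq C,\qquad R>0.
\end{equation}
Thus $M$ is bounded, and Theorem~\ref{thm:middle} gives $\K^q=\{0\}$ for $1\leq q\leq d-1$.

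Next let $q=0$, and let $f$ be entire. Put $A_R^*=A_{R/2}\cup A_R\cup A_{2R}$ and $S(R)=R^{2d}e^{-2w(R)}\sup_{A_R}|f|^2$. The mean value inequality gives $\sup_{A_R}|f|\leq CR^{-2d}\int_{A_R^*}|f|\,\ed\lambda$. Combining it with the Cauchy--Schwarz inequality and~\eqref{eq:exp}, we get the second of the inequalities
\[
\int_{A_R}|f|^2e^{-2W}\ed\lambda\leq CS(R),\qquad S(R)\leq C\int_{A_R^*}|f|^2e^{-2W}\ed\lambda .
\]
The first follows directly from~\eqref{eq:exp}. Both remain true with $w(|z|)$ in place of $W$. Summing over $R=2^k$, $k\geq0$, we see that $e^{-W}f\in L_2$ if and only if $e^{-w(|z|)}f\in L_2$.

The monomials are orthogonal on every sphere $|z|=r$. So the last condition holds exactly when $f$ is a linear combination of the monomials $z^\mu$ counted by $N_+(B)$. By~\eqref{eq:extreme}, $\dim\K^0=N_+(B)$. The same argument for $-W$ gives $\dim\K^d=N_-(B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:none}]
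In both cases~\eqref{eq:hyp} holds. It is enough to show that $|\Phi(r)|\leq d$ for large $r$. Indeed, then $e^{\pm2w(r)}\geq cr^{-2d}$ for $r\geq1$, and $N_\pm(B)=0$.

In case (a), $m$ is bounded and $m(R)\to0$ as $R\to\infty$, so $\Phi(r)\to0$ by~\eqref{eq:fluxbound}. In case (b), average the equation $B=2i\partial\dbar W$ over the unitary group $U(d)$. The averaged field is $2i\partial\dbar[w(|z|)]$. At the point $(r,0,\ldots,0)$ it equals
\begin{equation}\label{eq:radial}
\Bigl(w''+\frac{w'}r\Bigr)\ed x^1\wedge\ed x^2+\frac{2w'}{r}\sum_{j=2}^d\ed x^{2j-1}\wedge\ed x^{2j}.
\end{equation}
Its norm is at most $\max_{|x|=r}|B(x)|$. Since $rw'=\Phi$ and $d\geq2$, we obtain
\[
|\Phi(r)|\leq\frac{r^2}{2}\max_{|x|=r}|B(x)|\leq d\qquad\text{for large }r.
\]

For sharpness take $W=\frac\kappa2\log(1+|z|^2)$ with $\kappa>d$. Then $e^{-W}\in\K^0$. By~\eqref{eq:radial} we have $|B(x)|=2\kappa/(1+|x|^2)$, which belongs to $L_p$ for every $p>d$.
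\end{proof}

\section{Logarithmic potentials and slower decay}\label{sec:slow}

Let $\omega_k=\sup_{A_{2^k}}W-\inf_{A_{2^k}}W$. Since $M(2^k)\leq e^{\omega_k}$, Theorem~\ref{thm:middle} shows that
\begin{equation}\label{eq:osc}
\sum_{k\geq1}e^{-\omega_k}=\infty\quad\Longrightarrow\quad\K^q=\{0\}\ \text{ for }1\leq q\leq d-1 .
\end{equation}
For real $\Phi_0$, let $N_d(\Phi_0)$ be the number of monomials in $d$ variables whose degree is strictly less than $|\Phi_0|-d$. The following statement was announced in~\cite{og} under the stronger assumption that $W+\Phi_0\log|z|$ has a limit at infinity. No bound on $B$ is required.

\begin{thm}\label{thm:og}
If $W+\Phi_0\log|z|$ is bounded for $|z|\geq1$, then $\dim\ker\pauli=N_d(\Phi_0)$.
\end{thm}

\begin{proof}
The sequence $\omega_k$ is bounded, so only $\K^0$ and $\K^d$ contribute. By~\eqref{eq:extreme}, they correspond to the entire functions $f$ with $(1+|z|)^{\pm\Phi_0}f\in L_2$. By orthogonality of the monomials, these are the polynomials of degree less than $\mp\Phi_0-d$.
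\end{proof}

The criterion~\eqref{eq:osc} allows $\omega_k$ to grow like $\log k$. We now show that it does not allow $\kappa\log k$ for any $\kappa>1$, and we translate this into a decay rate for the field.

\begin{thm}\label{thm:loglog}
\textup{(a)} There is a constant $\epsilon_d>0$ with the following property. If $B$ is of type $(1,1)$ and $|B(x)|\leq\epsilon_d|x|^{-2}\log\log|x|$ for large $|x|$, then $\K^q=\{0\}$ for $1\leq q\leq d-1$. If moreover $\Phi(r)\to\Phi_0\in\R$ as $r\to\infty$ and $|\Phi_0|\notin\{d,d+1,\ldots\}$, then $\dim\ker\pauli=N_d(\Phi_0)$.

\textup{(b)} For every $1\leq q\leq d-1$ and $\kappa>1$ there is a smooth real $W$ such that
\[
|B(x)|=O\bigl(|x|^{-2}\log\log|x|\bigr),\qquad\omega_k\leq\kappa\log k+C,\qquad\Phi(r)\to d-2q,
\]
and $\K^q\neq\{0\}$.
\end{thm}

In (b) we have $|d-2q|<d$, so $N_\pm(B)=N_d(d-2q)=0$ although there is a zero mode. The rate in (a) is therefore optimal. We do not determine the best constant $\epsilon_d$.

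\begin{proof}
Write $\LL(z)=\log\log(e+|z|^2)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. On $A_{2^k}$, $k\geq1$, we have $0\leq\LL\leq\log k+C$.

(a) The hypothesis gives $|B(y)|\leq(\epsilon_d\LL(y)+C)|y|^{-2}$ for all $y\neq0$, and Lemma~\ref{lem:pot} applies. We also have $\LL(y)\leq\LL(x)+2\log^+(|y|/|x|)$. Insert these bounds in~\eqref{eq:grad} and rescale by $|x|$. The resulting integrals converge because $d\geq2$, and we get
\[
|\nabla W(x)|\leq\bigl(C_d\,\epsilon_d\LL(x)+C\bigr)|x|^{-1},
\]
where $C_d$ depends only on $d$. Hence $\omega_k\leq C_d'\epsilon_d\log k+C$. With $\epsilon_d=1/C_d'$, the first claim follows from~\eqref{eq:osc}.

The bound on $\omega_k$ also gives $W=w(|z|)+O(\LL)$ at infinity. If $\Phi(r)\to\Phi_0$, then $W=(\Phi_0+o(1))\log|z|$. For $|\Phi_0|\notin\{d,d+1,\ldots\}$, the spaces of entire functions in the proof of Theorem~\ref{thm:og} do not change when $\Phi_0$ is perturbed slightly. This proves the second claim.

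(b) Put $t_j=|z^j|^2/\langle z\rangle^2$. Choose a smooth function $\theta$ on $[0,\infty)$ that vanishes near $0$ and equals $1$ on $[\frac1{4d},\infty)$. The forms
\[
\alpha_j=\dbar\Bigl(\frac{\theta(t_j)}{z^j}\Bigr)=\theta'(t_j)\frac{\dbar t_j}{z^j}
\]
are smooth and $\dbar$-closed. They are supported in $\{t_j\leq\frac1{4d}\}$ and satisfy $|\alpha_j|\leq C\langle z\rangle^{-2}$. Set
\[
\alpha=\alpha_1\wedge\cdots\wedge\alpha_q,\qquad
\eta=\alpha_{q+1}\wedge\cdots\wedge\alpha_d\wedge\ed z^1\wedge\cdots\wedge\ed z^d,
\]
and define $\beta$ by $\star\beta=\eta$. Then $\dbar\alpha=0$ and $\vartheta\beta=0$.

On $\{z^1\cdots z^d\neq0\}$ we use the coordinates $t_j$ and $\phi_j=\arg z^j$. The $t_j$ range over the simplex $\{t_j>0,\ \sum t_j<1\}$, which contains the cube $(0,\frac1{4d}]^d$. In these coordinates
\[
\alpha\wedge\eta=i^d\,\theta'(t_1)\cdots\theta'(t_d)\,\ed t_1\wedge\cdots\wedge\ed t_d\wedge\ed\phi_1\wedge\cdots\wedge\ed\phi_d ,
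\]
and so
\begin{equation}\label{eq:pair}
\int\langle\alpha,\beta\rangle\,\ed\lambda=\pm(2\pi i)^d\neq0 .
\end{equation}

Let $\tau=t_1+\cdots+t_q$. On the support of $\alpha$ we have $\tau\leq\frac14$. On the support of $\beta$ we have $\tau\geq\frac34-\langle z\rangle^{-2}$, which is at least $\frac12$ when $\langle z\rangle\geq2$. Take a smooth $h:\R\to[-1,1]$ with $h=1$ on $(-\infty,\frac14]$ and $h=-1$ on $[\frac12,\infty)$, and define
\[
W=(d-2q)\log\langle z\rangle+\frac\kappa2\,h(\tau)\LL(z).
\]
Then $\omega_k\leq\kappa\log k+C$. Derivatives of order $l=1,2$ of $\tau$ and $\LL$ are $O(\langle z\rangle^{-l})$, which gives the bound on $B$. Since $r\,\partial\tau/\partial r=O(r^{-2})$ and $r\,\partial\LL/\partial r\to0$, we have $r\,\partial W/\partial r\to d-2q$ uniformly. Hence $\Phi(r)\to d-2q$.

Put $\psi_1=e^{-W}\alpha$ and $\psi_2=e^W\beta$. From $|\alpha|\leq C\langle z\rangle^{-2q}$, $|\beta|\leq C\langle z\rangle^{-2(d-q)}$ and the location of the supports, we get
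\[
|\psi_1|^2+|\psi_2|^2\leq C\langle z\rangle^{-2d}\bigl(\log(e+|z|^2)\bigr)^{-\kappa}.
\]
This is integrable because $\kappa>1$. Moreover $\dbar_W\psi_1=0$ and $\dbar_W^*\psi_2=0$.

Let $\mathscr R$ be the closure in $L_2$ of the forms $\dbar_W\phi$, where $\phi$ is a smooth compactly supported $(0,q-1)$-form. Let $\psi$ be the component of $\psi_1$ orthogonal to $\mathscr R$. Then $\dbar_W\psi=0$ and $\dbar_W^*\psi=0$ in the sense of distributions, so $\psi\in\K^q$. Since $\psi_2\perp\mathscr R$, we have $(\psi,\psi_2)_{L_2}=(\psi_1,\psi_2)_{L_2}$. This is non-zero by~\eqref{eq:pair}, so $\psi\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

By~\eqref{eq:dirac}, it is enough to find a smooth compactly supported $(0,1)$-form $\xi$ for which the equation
\begin{equation}\label{eq:zero}
(\dbar+\vartheta)\psi+\bigl(\extp(\xi)+\intp(\xi)\bigr)\psi=0
\end{equation}
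has many solutions in $L_2$. We write $\rho=|z|^2$.

The first construction is explicit. Following the idea of Loss and Yau~\cite{ly}, we choose the spinor first and then solve for the potential. In high dimensions this is in general an overdetermined linear system. We use a class of spinors for which it has as many equations as unknowns.

\begin{lemma}\label{lem:explicit}
For all $d\geq2$ and $k\geq0$ there is a smooth $\xi$, supported in $\{\frac12\leq\rho\leq1\}$, such that~\eqref{eq:zero} has at least $\binom{k+d-2}{d-2}$ linearly independent solutions in $L_2$.
\end{lemma}

\begin{proof}
Put $l=k+d-1$, $s=\sum_{j\geq2}|z^j|^2$ and $\nu=\dbar s=\sum_{j\geq2}z^j\ed\bz^j$. Then $\nu\perp\ed\bz^1$ and $|\nu|^2=s$. Since $\C\setminus\{0\}$ is connected, there are smooth functions $F,G:[0,\infty)\to\C\setminus\{0\}$ with
\[
F=l,\quad G=-1\quad\text{for }\rho\leq\tfrac12,\qquad\quad F=G=\rho^{-l-1}\quad\text{for }\rho\geq1 .
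\]
Set $f=\bz^1F(\rho)$ and $g=G(\rho)$. For a homogeneous holomorphic polynomial $P(z^2,\ldots,z^d)$ of degree $k$, let
\[
\psi_P=P\,\bigl(f+g\,\ed\bz^1\wedge\nu\bigr).
\]
This form is smooth. It is $O(|z|^{1-2d-k})$ at infinity, and hence belongs to $L_2$.

We have $\dbar\rho=z^1\ed\bz^1+\nu$. It follows that $\dbar(Pg\,\ed\bz^1\wedge\nu)=0$ and
\[
\dbar(Pf)=P\bigl((F+|z^1|^2F')\,\ed\bz^1+\bz^1F'\nu\bigr).
\]
By Euler's identity $\sum_{j\geq2}z^j\partial_jP=kP$,
\begin{align*}
\vartheta(Pg\,\ed\bz^1\wedge\nu)&=-P(\partial_1g)\,\nu+\sum_{j\geq2}\partial_j(z^jPg)\,\ed\bz^1\\
&=P\bigl((lG+sG')\,\ed\bz^1-\bz^1G'\nu\bigr).
\end{align*}
Thus $(\dbar+\vartheta)\psi_P=P(U\,\ed\bz^1+V\nu)$, where
\[
U=F+lG+|z^1|^2F'+sG',\qquad V=\bz^1(F'-G').
\]
By the choice of $F$ and $G$, both $U$ and $V$ vanish for $\rho\leq\frac12$ and for $\rho\geq1$.

For $\xi=p_1\ed\bz^1+p_2\nu$, formula~\eqref{eq:int} gives
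\[
\bigl(\extp(\xi)+\intp(\xi)\bigr)\psi_P=P\bigl((fp_1-sg\bar p_2)\,\ed\bz^1+(fp_2+g\bar p_1)\,\nu\bigr).
\]
So~\eqref{eq:zero} holds as soon as $fp_1-sg\bar p_2=-U$ and $fp_2+g\bar p_1=-V$. This system is solved by
\[
p_1=-\frac{\bar fU+sg\bar V}{|f|^2+s|g|^2},\qquad p_2=\frac{g\bar U-\bar fV}{|f|^2+s|g|^2}.
\]
The denominator equals $|z^1|^2|F|^2+s|G|^2$, which is positive for $z\neq0$. Hence $\xi$ is smooth and has the stated support. It does not depend on $P$. The map $P\mapsto\psi_P$ is linear and injective, and the polynomials $P$ form a space of dimension $\binom{k+d-2}{d-2}$.
\end{proof}

For $d\geq3$ this number tends to infinity with $k$. For $d=2$ it equals one, and we use the symmetry group $SU(2)$ to obtain higher multiplicities.

\begin{lemma}\label{lem:four}
Let $d=2$. For every $k\geq1$ there is a smooth compactly supported $\xi$ such that~\eqref{eq:zero} has at least $k+1$ linearly independent solutions in $L_2$.
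\end{lemma}

\begin{proof}
\emph{Step 1: reduction to an ordinary differential equation.} The forms
\[
\nu_1=z^1\ed\bz^1+z^2\ed\bz^2,\qquad\nu_2=\bz^1\ed\bz^2-\bz^2\ed\bz^1
\]
are invariant under $SU(2)$. They are orthogonal, $|\nu_1|^2=|\nu_2|^2=\rho$, and $\nu_1\wedge\nu_2=\rho\,\ed\bz^1\wedge\ed\bz^2$. Put $t=\log\rho$. We take
\[
\xi=\rho^{-1}\bigl(p_1(t)\nu_1+p_2(t)\nu_2\bigr),\qquad\psi=f+g\,\ed\bz^1\wedge\ed\bz^2,
\]
with $p_1,p_2\in C_0^\infty(\R)$ and $p_1$ real. Then
\[
(\dbar+\vartheta)\psi=(\dbar_1f+\partial_2g)\,\ed\bz^1+(\dbar_2f-\partial_1g)\,\ed\bz^2 .
\]
Introduce the vector fields $E=z^1\partial_1+z^2\partial_2$, $L=\bz^1\partial_2-\bz^2\partial_1$ and $T=E-\bar E$. Taking inner products with $\nu_1$ and $\nu_2$, we see that for $z\neq0$ equation~\eqref{eq:zero} is equivalent to
\[
\bar Ef+Lg+p_1f-\bar p_2g=0,\qquad \bar Lf-Eg+p_2f+p_1g=0 .
\]
The fields $T$, $L$, $\bar L$ are tangent to the spheres, and $E+\bar E=2\partial_t$. So $Y=(f,g)$, viewed as a column, has to satisfy
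\begin{equation}\label{eq:ode}
\partial_tY=(\Lambda+H(t))Y,\qquad
\Lambda=\begin{pmatrix}T/2&-L\\ \bar L&-T/2\end{pmatrix},\quad
H=\begin{pmatrix}-p_1&\bar p_2\\ p_2&p_1\end{pmatrix}.
\end{equation}
Here $H$ may be any smooth compactly supported function with values in the traceless Hermitian matrices.

Let $\mathscr V_k$ be the space of homogeneous polynomials of degree $k$ in $u=z^1$ and $v=-\bz^2$, restricted to the unit sphere. On this space $T=u\partial_u-v\partial_v$, $L=v\partial_u$ and $\bar L=-u\partial_v$. Thus~\eqref{eq:ode} restricts to an ordinary differential equation in $\mathscr V_k^2$. Define $\delta:\mathscr V_k^2\to\mathscr V_{k-1}$ and $\iota:\mathscr V_{k-1}\to\mathscr V_k^2$ by
\[
\delta(f,g)=\partial_vf+\partial_ug,\qquad\iota h=(vh,uh).
\]
Euler's identity gives $\Lambda=\frac k2-\iota\delta$ and $\delta\iota=k+1$. So $\Lambda=\frac k2$ on $\ker\delta$, and $\Lambda=-\frac k2-1$ on the range of $\iota$.

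Suppose that $H$ is supported in $(0,\epsilon)$, and that~\eqref{eq:ode} has a non-zero solution in $\mathscr V_k^2$ with
\begin{equation}\label{eq:bc}
Y(0)\in\ker\delta,\qquad Y(\epsilon)\in\iota\mathscr V_{k-1}.
\end{equation}
Then $\psi$ has polynomial coefficients for $|z|\leq1$ and is $O(|z|^{-k-2})$ at infinity. It is therefore a smooth $L_2$ solution of~\eqref{eq:zero}. The space of all such solutions is a unitary representation of $SU(2)$ under pull-back, because $\xi$ is invariant. Under $(z^1,z^2)\mapsto(e^{i\phi}z^1,e^{-i\phi}z^2)$ the form $\psi$ is multiplied by $e^{ik\phi}$. A representation that contains a vector of weight $k$ has dimension at least $k+1$. It remains to find $H$ such that~\eqref{eq:bc} can be met.

\emph{Step 2: a family of potentials.} Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For $\zeta\in\C$ with $x:=\im\zeta>\pi$, put $y=\sqrt{x^2-\pi^2}$. Then $(y\sigma_1+ix\sigma_3)^2=-\pi^2I$, so $e^{y\sigma_1+ix\sigma_3}=-I$. Choose smooth real functions $c_1,c_2$ on $[0,1]$ with $c_j(0)=0$ and $c_j(1)=1$, whose derivatives have compact support in $(0,\frac12)$ and $(\frac12,1)$ respectively. Set
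\[
Z_\zeta(\tau)=e^{-c_2(\tau)(\re\zeta)\sigma_3}\,e^{-ic_1(\tau)x\sigma_3}\,e^{c_1(\tau)(y\sigma_1+ix\sigma_3)} .
\]
Then $Z_\zeta(0)=I$ and $Z_\zeta(1)=-e^{-\zeta\sigma_3}$. Furthermore $Z_\zeta'=H_\zeta Z_\zeta$, where
\[
H_\zeta=c_1'\,y\,e^{-ic_1x\sigma_3}\sigma_1e^{ic_1x\sigma_3}-c_2'(\re\zeta)\sigma_3 .
\]
This matrix is traceless and Hermitian. It is smooth and compactly supported in $0<\tau<1$, and it depends continuously on $\zeta$.

\emph{Step 3: a winding number argument.} For $\epsilon\geq0$, let $S(\epsilon,\zeta)$ be the solution operator from $\tau=0$ to $\tau=1$ of the equation $Y'=(\epsilon\Lambda+H_\zeta(\tau))Y$ in $\mathscr V_k^2$. The function
\[
D(\epsilon,\zeta)=\det\bigl(\delta\,S(\epsilon,\zeta)^{-1}\iota\bigr)
\]
is continuous in $(\epsilon,\zeta)$. If $\epsilon>0$ and $D(\epsilon,\zeta)=0$, then~\eqref{eq:ode} with $H(t)=\epsilon^{-1}H_\zeta(t/\epsilon)$ has a non-zero solution satisfying~\eqref{eq:bc}.

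By Step~2, $S(0,\zeta)^{-1}(f,g)=-(e^\zeta f,e^{-\zeta}g)$. The operator $\delta S(0,\zeta)^{-1}\iota$ is thus diagonal in the basis $u^{k-j}v^{j-1}$, $1\leq j\leq k$, and
\[
D(0,\zeta)=(-1)^k\prod_{j=1}^k\bigl(je^\zeta+(k+1-j)e^{-\zeta}\bigr).
\]
This holomorphic function has an isolated zero at $\zeta_0=\frac12\log k+\frac{3\pi i}2$. Its winding number along a small circle around $\zeta_0$ is therefore non-zero. The same is true of $D(\epsilon,\cdot)$ for small $\epsilon>0$. Hence $D(\epsilon,\cdot)$ has a zero inside the circle, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $k$ large, and apply Lemma~\ref{lem:explicit} if $d\geq3$ and Lemma~\ref{lem:four} if $d=2$. The real one-form $a$ that corresponds to $\xi$ in~\eqref{eq:dirac} is smooth and compactly supported, and the $L_2$ solutions of~\eqref{eq:zero} are its zero modes.
\end{proof}

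\end{document}
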